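# Listing the acyclic orientations of any graph with constant delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list the acyclic orientations of an arbitrary graph with constant worst-case delay, using linear preprocessing time and linear space. Consecutive orientations differ in at most two edges, which is optimal. The best previous bounds, for $n$ vertices and $m$ edges, were $O(n)$ amortized time and $O(m)$ delay. As a tool, we list the ideals and the antichains of an arbitrary poset with constant delay and at most two changes per step. This improves the three changes of Brenner and Fink (2026) and is also optimal.

## 1. Introduction

We work on a RAM with $O(\log n)$-bit words. As usual in combinatorial generation, an algorithm writes its first object in full and afterwards reports only changes. The *preprocessing time* is the time until the first object. The *delay* is the maximum time from one object to the next, or to termination. A *$k$-Gray code* lists every object exactly once so that consecutive objects differ in at most $k$ edges or elements. Graphs are simple.

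### Previous results

**Acyclic orientations.** The known bounds and ours are as follows, where $\omega$ is the clique number.

| Source | Graphs | Time per orientation |
|---|---|---|
| Squire [13] | all | $O(n)$ amortized |
| Barbosa and Szwarcfiter [1] | all | $O(n+m)$ amortized |
| Conte, Grossi, Marino and Rizzi [5] | all | $O(m)$ delay |
| Cardinal, Hoang, Merino, Mička and Mütze [4] | chordal | $O(\log\omega)$ amortized, 1-Gray code |
| **This paper** | **all** | **$O(1)$ delay, 2-Gray code** |

The existence of a 2-Gray code for every graph is due to Squire, and was strengthened by Pruesse and Ruskey; see [11]. To our knowledge, even $o(n)$ amortized time was open for general graphs, in any output order.

**Ideals.** An ideal of a poset is a downward closed subset. Pruesse and Ruskey [10] gave a 2-Gray code for the ideals of any $n$-element poset, with $O(n)$ time per ideal. Constant time with at most two changes was known for forests [9] and for interval orders [7]. Recently Brenner and Fink [2] achieved constant time per ideal, and per antichain, for all posets, with a 3-Gray code. See [3] for a current overview.

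### New results

**Theorem 1.** There is a deterministic algorithm that lists the acyclic orientations of any graph with $n$ vertices and $m$ edges as a 2-Gray code, with $O(1)$ delay, $O(n+m)$ preprocessing time and $O(n+m)$ space.

**Theorem 2.** Given the comparison matrix of an $n$-element poset, its ideals can be listed as a cyclic 2-Gray code with $O(1)$ delay, using $O(n^2)$ preprocessing time and space. The same holds for its antichains.

What is new in Theorem 2 is that constant time is achieved with two changes instead of three.

The number two cannot be lowered in either theorem, because a 1-Gray code alternates between two parity classes. These classes have sizes:

- 6 and 8 for the acyclic orientations of a 4-cycle [12];
- 4 and 2 for the ideals of the four-element Boolean lattice;
- 1 and 3 for the antichains of a three-element chain.

### Method

Our recursion for posets resembles the scheme by which Da Lozzo, Di Battista, Frati, Grosso and Patrignani [6] list the canonical orientations of a plane triangulation with linear delay. They branch at the source, by contracting its first edge or by removing edges. They keep every instance *well-formed*, so that no branch is empty. They update one linked structure in place, and they bound the delay along two paths of the call tree.

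Section 3 uses their terminology for arbitrary posets. The first minimal element is either contracted into an imaginary source or removed. A new counting lemma (Lemma 6) then brings the time per output down from linear to constant.

Section 4 builds acyclic orientations one vertex at a time, as Squire does [13]. The choices for each vertex are the ideals of a reachability order. The difficulty is to maintain reachability in constant time per output. We do this by placing $O(\log n)$ vertices of nearly equal degree last.

## 2. Steady processes

A *stretch* of a process is a sequence of consecutive steps. Consider a process that emits items of constant size, and let $\beta\ge1$ be an integer. The process is *$\beta$-steady* if every stretch containing $e$ emissions has $O(e+\beta)$ steps. The next lemma is Uno's output queue technique [14].

**Lemma 3.** Given $\beta$, the items of a $\beta$-steady process can be output in the same order with $O(1)$ delay, using $O(\beta)$ preprocessing time and $O(\beta)$ additional space.

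*Proof.* Choose an integer $c$ such that every stretch with $e$ emissions has at most $c(e+\beta)$ steps. Collect emitted items in a queue of capacity $\beta+1$. First run the process until the queue is full or the process ends. Then proceed in rounds. Each round outputs one item and runs the process for $c$ steps, pausing earlier if the queue fills or the process ends.

Suppose a round starts with an empty queue and an unfinished process. Say the last round that started with a full queue began $r$ rounds earlier. In those $r$ rounds the process made $cr$ steps and emitted $r-\beta-1$ items. Hence $cr\le c(r-1)$, a contradiction. ∎

## 3. Ideals and antichains

In this section a poset $(P,\prec)$ with $n$ elements is given by a linear extension and a comparison oracle. A comparison counts as one step. We write $x\parallel y$ if $x$ and $y$ are distinct and incomparable.

Let $a_k(P)$ be the number of antichains of size $k$, and let $N(P)=\sum_{k\ge0}a_k(P)$. Taking maximal elements is a bijection from ideals to antichains, so $N(P)$ also counts the ideals.

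### 3.1 Queue orders

Number the elements $1,\dots,n$ along a linear extension. The symbols $<$, $\min$ and $\max$ refer to this numbering. Define
$$p(y)=\max\{w:w\prec y\},$$
with $p(y)=0$ if $y$ is minimal. If $p(y)=z\neq0$, we call $z$ the *parent* of $y$, and $y$ a *child* of $z$.

The numbering is a *queue order* if $p$ is nondecreasing. Kahn's topological sort [8] produces such an order when run with a first-in first-out queue. In a queue order,
$$\text{the integer interval }(p(y),y]\text{ is an antichain.}\tag{1}$$
Indeed, if $w\prec w'$ both lay in it, then $w'\le y$ and $p(w')\ge w>p(y)$.

**Lemma 4.** A queue order and its parent function can be computed in $O(1+n+a_2(P))$ steps and $O(n)$ space.

*Proof.* Insert the elements into a doubly linked list in the order of the given linear extension. We keep the list in queue order.

To insert $y$, walk backwards from the end until reaching an element $z\prec y$, or the head of the list, which represents $z=0$. Flag the elements passed. Insert $y$ just before the earliest flagged element whose parent is flagged, or at the end if there is none. Set $p(y)=z$ and clear the flags.

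No element present lies above $y$, so the list remains a linear extension and the other parents are unchanged. Elements before $y$ have parents at or before $z$. Elements after $y$ have parents after $z$. Thus the list is again in queue order. Every flagged element is incomparable with $y$, which gives the time bound. ∎

From now on $P$ is in queue order.

### 3.2 Contraction and removal

Call $Q\subseteq P$ *well-formed* if $y\in Q$, $w\prec y$ and $w\ge\min Q$ together imply $w\in Q$. The sets $P$ and $\emptyset$ are well-formed. For a nonempty well-formed $Q$, call $x=\min Q$ its *pivot* and define
$$Q^*=Q\setminus\{x\}\quad\text{(contraction)},\qquad Q^-=\{y\in Q:y\parallel x\}\quad\text{(removal)}.$$
The set $Q^*$ is a final segment of $Q$, and $Q^-$ is an ideal of $Q$. Hence both are well-formed.

Let $y\in Q$. If $p(y)<x$, then $y$ is minimal in $Q$. Otherwise $p(y)\in Q$, and $p(y)$ is also the parent of $y$ in the subposet $Q$. So $Q$ inherits a queue order, and its minimal elements form an initial segment.

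If $Q^-$ is nonempty, it contains a minimal element of $Q$ other than $x$. The second element of $Q$ is then minimal. Therefore
$$Q^-\ne\emptyset\quad\Longrightarrow\quad\min Q^-=\min Q^*.\tag{2}$$

For a list $\mathcal L$ of sets, let $\overline{\mathcal L}$ be its reversal, and let $x+\mathcal L$ be obtained by adding $x$ to every set. We define three lists. For $Q=\emptyset$, each consists of the empty set alone. Otherwise, with commas denoting concatenation,
$$
\begin{aligned}
\mathcal I(Q)&=\mathcal I(Q^-),\ \ x+\overline{\mathcal I(Q^*)},\\
\mathcal A(Q)&=\mathcal A(Q^*),\ \ x+\overline{\mathcal A(Q^-)},\\
\mathcal S(Q)&=\mathcal I(Q^-),\ \ x+\mathcal S(Q^*).
\end{aligned}
$$
The list $\mathcal I$ is modelled on the induction of Pruesse and Ruskey [10], which joins two sublists through a second minimal element. By (2), one fixed queue order supplies that element in every subproblem.

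**Lemma 5.** The lists $\mathcal I(Q)$ and $\mathcal S(Q)$ are 2-Gray codes for the ideals of $Q$, and $\mathcal A(Q)$ is a 2-Gray code for its antichains. All three start with $\emptyset$. The list $\mathcal S(Q)$ ends with $Q$. For $Q\neq\emptyset$, the other two end with $\{\min Q\}$.

*Proof.* Use induction on $|Q|$. The ideals avoiding $x$ are the ideals of $Q^-$. Those containing $x$ are the ideals of $Q^*$ with $x$ added. For antichains, the roles of $Q^-$ and $Q^*$ are exchanged. Thus each object appears once, and the first and last sets are as stated.

It remains to check the junction of the two sublists. Put $y=\min Q^*$ when $Q^*\neq\emptyset$. By (2) and induction, the junction is as follows.

| Case | $\mathcal I$ | $\mathcal A$ | $\mathcal S$ |
|---|---|---|---|
| $Q^*=\emptyset$ | $\emptyset\to\{x\}$ | $\emptyset\to\{x\}$ | $\emptyset\to\{x\}$ |
| $Q^*\ne\emptyset$, $Q^-=\emptyset$ | $\emptyset\to\{x,y\}$ | $\{y\}\to\{x\}$ | $\emptyset\to\{x\}$ |
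| $Q^-\ne\emptyset$ | $\{y\}\to\{x,y\}$ | $\{y\}\to\{x,y\}$ | $\{y\}\to\{x\}$ |

At most two elements change in each case. ∎

### 3.3 The generator

Each of the three lists, and each reversal, is generated by the same kind of recursion. A call on $\emptyset$ returns at once. A call on a nonempty $Q$ makes one call on $Q^-$ and one on $Q^*$, in the order the definition requires. Between them it emits the symmetric difference at the junction. Including its subcalls, it makes $N(Q)-1$ emissions.

We represent $Q$ by doubly linked lists, each in increasing order:

- a list $R$ of the minimal elements of $Q$;
- for each $z\in Q$, a list $\mathrm{ch}(z)$ of the children of $z$ in $Q$.

Lists belonging to elements outside $Q$ are ignored. Write $\delta_Q(z)$ for the length of $\mathrm{ch}(z)$.

The pivot $x$ is the head of $R$. We have $Q^-\neq\emptyset$ exactly when $R$ has a second element, and that element is then $y$. Otherwise $y$ is the head of $\mathrm{ch}(x)$, unless that list is empty, in which case $Q^*=\emptyset$. So the emission takes constant time.

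**Contraction.** Delete $x$ from $R$ and splice $\mathrm{ch}(x)$ onto the end of $R$. The result consists of the elements of $Q^*$ with $p$-value at most $x$, which are its minimal elements. It is increasing because $p$ is nondecreasing. This takes constant time.

**Removal.** Delete $x$ from $R$. Traverse the forest of child lists from the remaining roots, comparing each element met with $x$. If the element lies above $x$, unlink it from its list and do not enter its subtree. Since $Q^-$ is an ideal of $Q$, the traversal meets exactly the elements of $Q^-$ and their children in $Q$. Afterwards the lists represent $Q^-$.

We log the pointer changes and undo them when the subcall returns. Along a path of the call tree, each element is a pivot or is unlinked at most once. Hence the space is $O(n)$.

The *own time* of a call is its time excluding subcalls. For a call on a nonempty $Q$ it is
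$$O\Big(1+\sum_{z\in Q^-}\big(1+\delta_Q(z)\big)\Big).\tag{3}$$
In particular, it is $O(n)$.

### 3.4 A counting lemma

The terms $\delta_Q(z)$ in (3) include elements that are examined only to be discarded. The next lemma pays for them with antichains of bounded size.

**Lemma 6.** In any poset in queue order, with $\delta(z)$ denoting the number of children of $z$,
$$\sum_{x<z,\ x\parallel z}\delta(z)=O(a_2+a_3+a_5).$$

*Proof.* Let $L(x)=\{w>x:w\parallel x\}$ and $\ell(x)=|L(x)|$, so that $\sum_x\ell(x)=a_2$. For $z\in L(x)$, let $t(x,z)$ be the number of $w\in L(x)$ with $w\ge z$.

Given $z$, put $z_0=z$ and $z_{i+1}=p(z_i)$, continuing until $0$ is reached. Call the interval $(z_{i+1},z_i]$ *block $i$ of $z$*. The blocks partition $\{1,\dots,z\}$, and each is an antichain by (1).

Suppose that $x\parallel z$ and that $x$ lies in block $i$ of $z$. Then $z_0,\dots,z_i$ all belong to $L(x)$, since $x\preceq z_j$ would imply $x\preceq z$. Thus
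$$i<\ell(x).\tag{4}$$

Assign each pair $(x,z)$ in the sum to the first class below that applies. Write $\delta=\delta(z)$.

*Class 1: $\delta<10$.* These pairs contribute at most $9a_2$.

*Class 2: at least $\delta/2$ children $y$ of $z$ are incomparable with $x$.* Each antichain $\{x,y\}$ so obtained determines the pair, because $x<y$ and $z=p(y)$. The contribution is at most $2a_2$.

*Class 3: the block of $z$ containing $x$ has at least $\delta$ other elements $x'$ incomparable with $z$.* Each $\{x,x',z\}$ is an antichain whose last element is $z$. It arises from at most two pairs. The contribution is at most $2a_3$.

*Class 4: $\delta^2\,t(x,z)\le\ell(x)$.* For fixed $x$, the values $t(x,z)$ are distinct. So the contribution is at most
$$\sum_x\sum_{t=1}^{\ell(x)}\sqrt{\ell(x)/t}\ \le\ 2\sum_x\ell(x)=2a_2.$$

*Class 5: all remaining pairs.* Fix an element $z$ that occurs as the second entry of such a pair. Let $T$ be the largest value of $t(x,z)$ over its Class 5 pairs, attained at $x=x_0$.

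Each of these pairs has $\ell(x)<T\delta^2$, since Class 4 does not apply. By (4), $x$ lies in one of the first $T\delta^2$ blocks of $z$. Each block contains at most $\delta$ such elements $x$, since Class 3 does not apply. So the Class 5 pairs of $z$ contribute at most $T\delta^4$.

Let $Y$ be the set of children of $z$ that lie above $x_0$. It is an antichain by (1). Every child of $z$ comes after $x_0$, so it lies above $x_0$ or is incomparable with it. Since Classes 1 and 2 do not apply, $|Y|>\delta/2\ge5$.

Let $w$ be one of the $T-1$ elements of $L(x_0)$ after $z$, and let $y\in Y$. We cannot have $w\prec y$, because $w>z=p(y)$. We cannot have $y\preceq w$, because then $x_0\prec w$. Hence $w\parallel y$. There are therefore at least
$$(T-1)\binom{|Y|}{4}+\binom{|Y|}{5}=\Omega(T\delta^4)$$
antichains of size five that contain at least four children of $z$. A five-element set has this property for at most one $z$. So Class 5 contributes $O(a_5)$. ∎

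### 3.5 Running time

**Proposition 7.** Given a linear extension and a comparison oracle for $P$, the changes along any of $\mathcal I(P)$, $\mathcal A(P)$, $\mathcal S(P)$ or their reversals can be generated in $O(N(P))$ steps and $O(n+1)$ space. The process, including its initialization, is $(n+1)^2$-steady.

*Proof.* By Lemma 4, initialization takes $O(1+n+a_2(P))$ steps. This is both $O(N(P))$ and $O((n+1)^2)$. The space bound was shown above.

*Total time.* Partition the call tree into *runs*, the maximal sequences of calls $Q,Q^*,Q^{**},\dots,\emptyset$ linked by contractions. In the run starting at $Q$, each $x\in Q$ is the pivot once. Its removal produces the set $\{z\in Q:z>x,\ z\parallel x\}$. By (3) and Lemma 6 applied to $Q$, the own times in this run sum to
$$O\big(a_0(Q)+a_1(Q)+\dots+a_5(Q)\big).$$

A run is determined by the set $A$ of pivots removed on the path leading to it. This set is an antichain, and the run starts at
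$$Q_A=\{y\in P:\ y>a\text{ and }y\parallel a\text{ for all }a\in A\}.$$
If $A'$ is a $k$-element antichain of $Q_A$, then $A\cup A'$ is an antichain of $P$ whose last $k$ elements form $A'$. For fixed $k$, the map $(A,A')\mapsto A\cup A'$ is thus injective, and
$$\sum_A a_k(Q_A)\le N(P).$$
Summing over $k=0,\dots,5$ gives total time $O(N(P))$. The same argument shows that any call on a set $Q$, with all its subcalls, takes $O(N(Q))$ steps.

*Steadiness.* Fix a stretch with $e$ emissions. Say that a call is *cut* if its execution meets the stretch without being contained in it. The cut calls lie on the two paths of the call tree that are active at the ends of the stretch. So there are $O(n+1)$ of them, and their own times sum to $O((n+1)^2)$.

Apart from initialization, the rest of the stretch consists of $O(n+1)$ disjoint complete calls. A complete call on $Q$ takes $O(N(Q))$ steps and makes $N(Q)-1$ emissions. Together these calls take $O(e+n+1)$ steps. ∎

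**Proof of Theorem 2.** Sort the elements by their number of predecessors. This gives a linear extension in $O(n^2)$ time. Apply Proposition 7 and Lemma 3 to $\mathcal I(P)$ and $\mathcal A(P)$. By Lemma 5, both are 2-Gray codes that start with $\emptyset$ and end with a singleton, so both are cyclic. ∎

## 4. Acyclic orientations

### 4.1 The Gray code

Order the vertices of $G$ as $v_1,\dots,v_n$. Let $G_i=G[v_1,\dots,v_i]$, and let $W_i$ be the set of neighbours of $v_i$ in $G_{i-1}$. An orientation is specified by sets $J_i\subseteq W_i$: the edges from $J_i$ point into $v_i$, and the edges to $W_i\setminus J_i$ point out of $v_i$.

Fix an acyclic orientation of $G_{i-1}$, and write $w\prec w'$ if it has a nontrivial directed path from $w$ to $w'$. Its extension by $J_i$ has a directed cycle exactly when $w\prec w'$ for some $w\in W_i\setminus J_i$ and $w'\in J_i$. So the acyclic extensions correspond to the ideals of $(W_i,\prec)$, as in [13]. There are at least $|W_i|+1$ of them.

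Call $J_i$ *extreme* if it equals $\emptyset$ or $W_i$. An extreme set is an ideal whatever the orientation of $G_{i-1}$ is. This allows the back-and-forth motion that Savage, Squire and West [12] use for chordal graphs.

Start with $J_i=W_i$ for all $i$, and call $\mathrm{Zig}(1)$.

> **Zig($i$).** If $i=n+1$, *visit* the current orientation and return.
>
> Otherwise, order $W_i$ by reachability in the current orientation of $G_{i-1}$. Let $J_i$ run through $\mathcal S(W_i)$ if currently $J_i=\emptyset$, and through its reversal otherwise. For each value of $J_i$, including the first, call $\mathrm{Zig}(i+1)$.

We call this traversal of ideals the *sweep* of the call, and each change of $J_i$ a *move*. The sweep is the generator of Proposition 7, paused during subcalls.

**Lemma 8.** $\mathrm{Zig}(1)$ visits the acyclic orientations of $G$ in 2-Gray code order. It can be implemented with $O(n^5)$ delay and $O(n+m)$ space.

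*Proof.* Suppose $\mathrm{Zig}(i)$ starts with $G_{i-1}$ acyclically oriented and $J_i,\dots,J_n$ extreme. By downward induction on $i$ and Lemma 5, it visits every acyclic extension to $G$ exactly once and returns with $J_i,\dots,J_n$ extreme. It changes nothing before its first visit or after its last. Hence exactly one move occurs between consecutive visits, and a move reverses at most two edges.

For the implementation, obtain linear extensions by topological sorting, and answer each comparison by a graph search in $O(n^2)$ time. The active sweeps occupy $O(\sum_i(1+|W_i|))=O(n+m)$ space. Between consecutive visits, or after the last, at most $2n$ sweeps do any work. By steadiness each makes $O(n^2)$ steps. This gives delay $O(n^5)$. ∎

We now choose a vertex order for which the same list can be generated with constant delay. Discard isolated vertices. If the number $n$ of remaining vertices is below a fixed constant, Lemma 8 already proves Theorem 1. So assume that $n$ is large.

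### 4.2 Choosing the last vertices

**Lemma 9.** In $O(n+m)$ time one can find an integer $d\ge1$ and a vertex set $U$ with the following properties, where $b=\lceil d/2\rceil+1$ and $K=|U|$.

1. Every vertex of $U$ has degree less than $2d$ and has at least $d/2$ neighbours outside $U$.
2. $b^K\ge n^5$.
3. $d^2K^3=O(n+m)$.

*Proof.* At least $n/2$ vertices have degree at most $4m/n$. Group them by the degree ranges $[d,2d)$, with $d$ a power of two. Some group $C$ has at least $n/(2+2\log_2n)$ vertices. Take its value of $d$, and let $K$ be the least integer with $b^K\ge n^5$. Then $K\le5\log_2n+1$, so $|C|\ge4K^2$ for large $n$.

If $d\ge2K$, let $U$ be any $K$ vertices of $C$. Each has at least $d-K\ge d/2$ neighbours outside $U$.

If $d<2K$, the greedy algorithm finds an independent set in $C$ of size at least $|C|/(2d)\ge K$. Let $U$ consist of $K$ of its vertices.

For property 3, if $d\le n^{1/4}$, then $d^2K^3=O(\sqrt n\log^3n)=O(n)$. Otherwise $K=O(1)$, and $d^2\le n\cdot 4m/n=4m$. ∎

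Order the vertices of $H=G-U$ by the preorder of a depth-first search forest of $H$. Follow them by the vertices of $U$, named $u_K,\dots,u_1$, so that $u_1$ is last. Note that $K\ge5$, since $b\le n$.

A call of Zig that handles $u_k$ has *level $k$*. A visit has level $0$. By property 1, every call of level $k\in\{1,\dots,K\}$ has at least $b$ direct subcalls. Therefore
$$\text{a call of level }k\text{ contains at least }b^k\text{ visits.}\tag{5}$$

### 4.3 The last $K$ levels

Let $Z_k$ consist of $u_1,\dots,u_k$ and all their neighbours. Put $B_k=Z_k\setminus\{u_1,\dots,u_k\}$. Then
$$|Z_k|\le2dk,\qquad B_{k-1}\subseteq B_k\cup\{u_k\},$$
and $B_k$ contains all earlier neighbours of $u_k$. In preprocessing, we index the vertices of $Z_K$ so that every $Z_k$ is an initial segment. Arrays over $B_k$ then have length $O(dk)$.

Consider a call of level $k$. Let $\prec$ be reachability in the current orientation of the whole graph $G-\{u_1,\dots,u_k\}$. The call receives the following data about the restriction of $\prec$ to $B_k$:

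- a linear extension;
- a constant-time comparison oracle, which for $k\ge2$ is an explicit matrix.

These data suffice to run its sweep. For $k\ge2$, the call must also prepare the data for its subcalls, as follows.

Write $u=u_k$, let $W$ be its set of earlier neighbours, and let $J$ be the current ideal of $W$. Define
$$X=\{w\in B_k:w\preceq j\text{ for some }j\in J\},\qquad Y=\{w\in B_k:j\preceq w\text{ for some }j\in W\setminus J\}.$$
Let $\prec'$ be reachability after $u$ is added. A directed path either avoids $u$ or contains it exactly once. So, for distinct $w,w'\in B_k\cup\{u\}$,
$$w\prec'w'\iff w\prec w'\ \text{ or }\ \big(w\in X\cup\{u\}\text{ and }w'\in Y\cup\{u\}\big).\tag{6}$$
Here $w\prec w'$ is false if either vertex is $u$.

The set $X$ is an ideal of $B_k$, and it is disjoint from $Y$ because $J$ is an ideal of $W$. Hence we get a linear extension of $\prec'$ by listing $X$ in its old order, then $u$, then the rest of $B_k$ in its old order. Given $X$, this list and its restriction to $B_{k-1}$ take $O(dk)$ time to compute.

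The oracle is prepared in one of two ways.

- **Level $k\ge3$.** For each $J$, compute $X$, $Y$ and the matrix on $B_{k-1}$ from scratch by (6). This takes $O(d^2k^2)$ time.
- **Level $2$.** For each $w\in B_2$, maintain the number of $j\in J$ with $w\preceq j$, and the number of $j\in W\setminus J$ with $j\preceq w$. Initializing these counters takes $O(d^2)$ time. A move changes at most two elements of $J$, so updating them takes $O(d)$ time. The counters decide membership in $X$ and $Y$. With the call's own matrix, (6) is then a constant-time oracle for the subcall.

A call of level 1 prepares nothing. Set
$$\gamma_1=1,\qquad\gamma_2=d,\qquad\gamma_k=d^2k^2\quad(k\ge3).$$
Since $d\le2b$ and $b\ge2$,
$$\sum_{k\ge1}\frac{\gamma_k}{b^{k-1}}\le3+\sum_{k\ge3}\frac{4k^2}{2^{k-3}}=O(1).\tag{7}$$

**Lemma 10.** Suppose each visit takes constant time.

1. A complete call of level at most $K$ that contains $M$ visits takes $O(M)$ time.
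2. In a stretch during which a call of level $k\in\{1,\dots,K\}$ makes $g$ moves, its own time is $O(d^2+\gamma_k(g+1))$.
3. The active calls of levels at most $K$ use $O(n+m)$ space.

*Proof.* (1) Consider a call of level $k\ge1$ with $f$ direct subcalls, so that $f\ge b\ge d/2$. Extracting a linear extension of $W$ takes $O(dk)$ time. The sweep takes $O(f)$ time by Proposition 7. Adding the preparation described above, the own time is $O(\gamma_kf)$. For $k=2$ this uses $d^2=O(df)$.

By (5), the given complete call contains at most $M/b^{k-1}$ calls of level $k-1$. So the own times at level $k$ sum to $O(\gamma_kM/b^{k-1})$. Now apply (7).

(2) Since $|W|<2d$, steadiness of the sweep bounds its steps by $O(g+d^2)$. The call's remaining initialization takes $O(d^2+\gamma_k)$ time. It prepares data for at most $g+1$ values of $J$, each in $O(\gamma_k)$ time.

(3) The space is $O(\sum_{k\le K}d^2k^2)=O(d^2K^3)$, which is $O(n+m)$ by Lemma 9. ∎

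### 4.4 The remaining levels

Let $D_1,D_2,\dots$ be the list that Zig produces for $H$. The list for $G$ consists of one call of level $K$ for each $D_t$, in this order. To start that call we need the *package* for $D_t$. It contains:

- the at most two edges on which $D_t$ differs from $D_{t-1}$, if $t>1$;
- the reachability matrix of $D_t$ on $B_K$;
- a linear extension of that order.

**The first package.** Every edge of $H$ joins an ancestor and a descendant in the depth-first search forest. The orientation $D_1$ directs each edge from its earlier to its later endpoint, and hence towards the descendant. Reachability in $D_1$ is therefore exactly the ancestor relation. Preorder and postorder numbers test this relation in constant time, and the preorder is a linear extension. So the first package takes $O(n+m+d^2K^2)=O(n+m)$ time.

**Later packages.** A background process runs the implementation of Lemma 8 on its own copy of $H$. For each new orientation, it builds the package by one topological sort and at most $n$ graph searches. It uses $O(n+m)$ space. It needs $O(n^5)$ steps to produce the next package or to find that none remains.

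At each visit in the call for $D_t$, advance the background process by a sufficiently large constant number of steps. Pause it once it has produced the package for $D_{t+1}$ or has terminated. By (5) and Lemma 9, the call contains at least $n^5$ visits. So the background work is finished when the call returns.

We alternate between two memory areas for packages. The *switch* from $D_t$ to $D_{t+1}$ then takes constant time. Visits also take constant time, as Lemma 10 requires.

### 4.5 Proof of Theorem 1

The process of Sections 4.2–4.4 visits the same list as $\mathrm{Zig}(1)$, which is a 2-Gray code by Lemma 8. It uses $O(n+m)$ initialization time and space. Let each visit emit the at most two edges reversed since the previous visit. We show that this process is $(n+m)$-steady.

Fix a stretch with $e$ emissions. As before, a call is *cut* if it meets the stretch without being contained in it. At most two calls of each level $0,\dots,K$ are cut. The stretch consists of the following parts:

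- part of the initialization, taking $O(n+m)$ time;
- at most $e+1$ switches and at most two cut visits, taking $O(e+1)$ time;
- disjoint complete calls, taking $O(e)$ time by Lemma 10(1);
- the own time of the cut calls of levels $1,\dots,K$.

Consider a cut call of level $k\geq 1$ that has $h$ direct subcalls contained in the stretch. A complete subcall lies between any two of its moves, so it makes at most $h+1$ moves in the stretch. By Lemma 10(2), its own time there is
$$O(d^2+\gamma_k+h\gamma_k).$$

Each of the $h$ subcalls contains at least $b^{k-1}$ visits by (5), and $\gamma_k=O(b^{k-1})$ by (7). These subcalls, taken over all cut calls, are pairwise disjoint, because a call contained in the stretch contains no cut call. Hence the terms $h\gamma_k$ sum to $O(e)$. The other terms sum to
$$O\Big(\sum_{k=1}^K(d^2+\gamma_k)\Big)=O(d^2K^3)=O(n+m).$$

The stretch therefore has $O(e+n+m)$ steps. Apply Lemma 3 with $\beta=n+m$. Write out a separate copy of the initial orientation, and apply the changes to it as they leave the queue. This lists every acyclic orientation exactly once, with at most two reversals per step, $O(1)$ delay, and $O(n+m)$ preprocessing time and space. ∎

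## References

1. V. C. Barbosa and J. L. Szwarcfiter. Generating all the acyclic orientations of an undirected graph. *Information Processing Letters* 72 (1999), 71–74.
2. S. Brenner and J. Fink. Paper on listing the ideals and antichains of a poset in constant time, 2026. The result is quoted here from the account in [3].
3. J. Cardinal, P. Herkenrath, T. Mütze and F. Verciani. A simple algorithm for computing Hamilton paths on independent set polytopes. arXiv:2609.07304, 2026.
4. J. Cardinal, H. P. Hoang, A. Merino, O. Mička and T. Mütze. Combinatorial generation via permutation languages. V. Acyclic orientations. arXiv:2212.03915.
5. A. Conte, R. Grossi, A. Marino and R. Rizzi. Efficient enumeration of graph orientations with sources. *Discrete Applied Mathematics* 246 (2018), 22–37.
6. G. Da Lozzo, G. Di Battista, F. Frati, F. Grosso and M. Patrignani. Efficient enumeration of drawings and combinatorial structures for maximal planar graphs. arXiv:2310.02247, 2023.
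7. M. Habib, L. Nourine and G. Steiner. Gray codes for the ideals of interval orders. *Journal of Algorithms* 25 (1997), 52–66.
8. A. B. Kahn. Topological sorting of large networks. *Communications of the ACM* 5 (1962), 558–562.
9. Y. Koda and F. Ruskey. A Gray code for the ideals of a forest poset. *Journal of Algorithms* 15 (1993), 324–340.
10. G. Pruesse and F. Ruskey. Gray codes from antimatroids. *Order* 10 (1993), 239–252.
11. G. Pruesse and F. Ruskey. The prism of the acyclic orientation graph is Hamiltonian. *Electronic Journal of Combinatorics* 2 (1995), R5.
12. C. D. Savage, M. B. Squire and D. B. West. Gray code results for acyclic orientations. *Congressus Numerantium* 96 (1993), 185–204.
13. M. B. Squire. Generating the acyclic orientations of a graph. *Journal of Algorithms* 26 (1998), 275–290.
14. T. Uno. Two general methods to reduce delay and change of enumeration algorithms. Technical report, National Institute of Informatics, 2003.
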